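# Quasirandomness without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $G$ be a non-Abelian finite simple group that is not alternating. We prove, without the classification of finite simple groups, that its non-trivial character ratios are bounded away from 1 by an absolute constant, and that if it has a non-trivial representation of dimension $k$ then its Sylow subgroups have order at most $\exp(C(\log k)^3)$. We deduce that every finite group with such a representation has a product-free subset of density at least $\exp(-Cw(\log k)^3)$, where $w$ is the number of primes dividing its order, and one of density at least $\exp(-Ck^{3/4}(\log k)^4)$. This partially answers a question of Gowers.*

## §1. Introduction.

A short argument, which goes back to Bieberbach and Frobenius, shows that a large simple group cannot have a small representation. Let $G\subset U(k)$ be a non-Abelian finite simple group, and let $x\ne I$ be an element whose distance $\epsilon$ from $I$ in the operator norm is least. The conjugates of $x$ generate $G$, so one of them, $y$, fails to commute with $x$. The commutator of $x$ and $y$ lies within $2\epsilon^2$ of $I$, which forces $\epsilon\ge1/2$. Thus the elements of $G$ are $1/2$-separated, and a comparison of volumes gives $|G|\le25^{k^2}$.

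Gowers [9] used this argument to show that finite simple groups are *quasirandom*, meaning that they have no non-trivial representation of low dimension. He proved that quasirandom groups have no large product-free subsets and, conversely, that a group with a non-trivial representation of dimension $k$ has a product-free subset of density $c^k$. Nikolov and Pyber [15] improved $c^k$ to $c/k$ by means of the classification of finite simple groups. Gowers asked [9, Question 6.3] whether a polynomial bound has an elementary proof.

Behind this question is a large gap in our understanding of linear groups. By the classification and the work of Landazuri and Seitz [12], a non-alternating simple subgroup of $U(k)$ has order at most $\exp(C(\log k)^2)$. The classical bound without the classification is Blichfeldt's $\exp(Ck^2/\log k)$, and even his bound for a single Sylow subgroup is exponential in $k$ (see [3]). Feit and Thompson [5] dealt with the primes greater than $2k+1$, but their theorem says nothing about smaller ones. For permutation groups, by contrast, there are the elementary bounds of Babai [1] and Pyber [16].

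Our main result is that, for each prime separately, the quasipolynomial bound has an elementary proof. *If a non-Abelian simple group has a non-trivial representation of dimension $k$, then either it is alternating or all its Sylow subgroups have order at most $\exp(C(\log k)^3)$* (Theorem 4.4). The same holds for all solvable subgroups, with 4 in place of 3. The groups $\mathrm{SL}_m(2)$ show that the exponent cannot be less than 2.

There are three steps. In Section 3 we show that a simple group with a character ratio close to 1 is alternating. For groups of Lie type such a bound on character ratios is a theorem of Gluck [7], and our argument needs no information about the group. In Section 4 we deduce that chains of centralizers have length $O(\log k)$. We then use reduction modulo $p$ to show that short chains of centralizers are incompatible with a large Sylow $p$-subgroup.

In Section 5 we combine the primes, and show that the whole group has order at most $\exp(Ck^{3/4}(\log k)^4)$. So a non-alternating simple group of order $n$ has no non-trivial representation of dimension below $(\log n)^{4/3-o(1)}$, whereas the opening argument gives $c(\log n)^{1/2}$. Section 6 contains the consequences for product-free sets, and Section 7 some questions.

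These results do not settle Gowers's question. The bound we obtain is quasipolynomial in $k$ when the order of the group has polylogarithmically many prime divisors, and only subexponential in general. With the classification, all our statements follow from known results. What is new is that they can be proved without it, and without the odd order theorem.

## §2. Norms, entropy and lattices.

Groups are finite, "simple" means non-Abelian simple, and representations are unitary unless we say otherwise. The letter $C$ denotes an absolute constant that may change from line to line. We write $\omega(X)$ for the number of primes dividing the order of a group $X$.

For a $k\times k$ matrix $A$, put $\tau(A)=k^{-1}\operatorname{tr}A$ and $\|A\|_2^2=\tau(A^*A)$. If $\rho$ is a representation of dimension $k$ with character $\chi$, let
$$\ell_\rho(g)=\|\rho(g)-I\|_2^2=2-2\operatorname{Re}\chi(g)/k .$$
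The *support* of a unitary map $A$ is the range of $A-I$. Unitary maps with orthogonal supports commute. Since $\|A-I\|\le 2$, the support of $\rho(g)$ has dimension at least $k\ell_\rho(g)/4$.

For a simple group $G$, let $\gamma(G)$ be the least value of $\ell_\rho(g)$ over all non-trivial irreducible $\rho$ and all $g\ne1$. This is positive, because every such $\rho$ is faithful.

**Lemma 2.1.** *Let $\Omega$ be a non-trivial conjugacy class of a simple group $G$, and let $\sigma$ be a representation with no non-zero invariant vector. Then $\mathbb E_{z\in\Omega}\|\sigma(z)u-u\|^2\ge\gamma(G)\|u\|^2$ for every vector $u$.*

**Proof.** By orthogonal decomposition we may assume that $\sigma$ is irreducible. Then $\mathbb E_z\sigma(z)$ is a scalar by Schur's lemma, so the left-hand side equals $\ell_\sigma(x)\|u\|^2$ for any $x\in\Omega$. $\square$

A *density operator* is a positive semidefinite operator $M$ of trace 1. Its entropy $\operatorname{Ent}(M)=-\operatorname{tr}(M\log M)$ lies between 0 and the logarithm of the dimension. We use the matrix form of Pinsker's inequality [18, Chapter 5]: if $M$ and $Q$ are density operators and the range of $Q$ contains that of $M$, then
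$$\operatorname{tr}M(\log M-\log Q)\ge\tfrac12\|M-Q\|_1^2,$$
where $\|\cdot\|_1$ is the trace norm.

**Lemma 2.2.** *Let $M$ and $M'$ be density operators of equal entropy. Suppose that an orthogonal projection $\Pi$ satisfies $\operatorname{tr}M\Pi=1$ and $\operatorname{tr}M'\Pi\le1-\delta$, where $\delta\ge0$. Then $\operatorname{Ent}((M+M')/2)\ge\operatorname{Ent}(M)+\delta^2/2$.*

**Proof.** Let $Q=(M+M')/2$. Since $2\Pi-I$ is unitary,
$$\|M'-Q\|_1=\|M-Q\|_1\ge\operatorname{tr}(M-Q)(2\Pi-I)\ge\delta .$$
Apply Pinsker's inequality to $M$ and to $M'$, and take the average. $\square$

We shall also reduce representations modulo a prime $p$. A complex representation of $G$ of dimension $k$ can be written over a number field $F$ containing the $|G|$th roots of unity. Localizing the integers of $F$ at a prime above $p$ gives a discrete valuation ring $R$, with maximal ideal $\varpi R$ and residue field of characteristic $p$. The $R$-span of the $G$-orbit of a basis of $F^k$ is a $G$-invariant free $R$-module $\Lambda$ of rank $k$. We call it a *lattice at $p$*.

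The next observation is the reason that large $p$-groups are restricted by the dimension.

**Lemma 2.3.** *Let a $p$-group $P$ act linearly on a vector space $U$ in characteristic $p$. Let $Q$ be a subgroup of index greater than $\dim U$, and let $u\in U$ be fixed by $Q$. Then $\sum_{aQ\in P/Q}au=0$.*

**Proof.** The map $aQ\mapsto au$ extends to a homomorphism from the permutation module on $P/Q$ to $U$. Its kernel is non-zero, by comparison of dimensions. Every non-zero module for a $p$-group in characteristic $p$ has a non-zero fixed vector. The only fixed vectors in the permutation module are the multiples of the sum of all the cosets, so that sum lies in the kernel. $\square$

## §3. Groups with an element close to the identity.

In the usual representation of $A_m$, a 3-cycle has $\ell_\rho=6/(m-1)$. The aim of this section is to show that no other simple groups behave in this way.

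**Theorem 3.1.** *There is an absolute constant $\gamma_0>0$ such that every simple group $G$ with $\gamma(G)<\gamma_0$ is alternating.*

We shall construct an action of $G$ in which some element moves boundedly many points, and then use a theorem of Jordan [4, Section 3.3]. This states that for every $s$ there is an $N_0$ such that a primitive group of degree $N>N_0$ containing a non-identity element that moves at most $s$ points must contain $A_N$.

Write $\gamma=\gamma(G)$, and choose a non-trivial irreducible $\rho$ and an element $x$ with $\ell_\rho(x)=\gamma$. Let $\Omega$ be the conjugacy class of $x$, and let $\pi$ be the proportion of its elements that do not commute with $x$. For $y\in\Omega$ put
$$a_y=(\rho(y)-I)^*(\rho(y)-I).$$
Then $0\le a_y\le4I$ and $\tau(a_y)=\gamma$, and Schur's lemma gives $\mathbb E_ya_y=\gamma I$.

We begin with a version of Bochert's argument on commutators of permutations with small support.

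**Lemma 3.2.** *If $y,z\in\Omega$ do not commute, then $\tau(a_ya_z)\ge\gamma/4$. Moreover, $\gamma/4\le\pi\le4\gamma$.*

**Proof.** The matrices $Y=\rho(y)-I$ and $Z=\rho(z)-I$ are normal, so $\|YZ\|_2^2=\|ZY\|_2^2=\tau(a_ya_z)$. If $y$ and $z$ do not commute, then
$$\gamma\le\ell_\rho(yzy^{-1}z^{-1})=\|YZ-ZY\|_2^2\le4\tau(a_ya_z).$$
The non-negative quantity $\tau(a_xa_z)$ has mean $\gamma^2$ over $z\in\Omega$, and therefore $\pi\le4\gamma$.

For the lower bound, apply Lemma 2.1 to the conjugation action on functions on $\Omega$ with sum zero, taking $u=1_{\{x\}}-|\Omega|^{-1}$. This non-zero vector is fixed by every $z$ that commutes with $x$, so $\gamma\|u\|^2\le4\pi\|u\|^2$. $\square$

The support of $\rho(x)$ may have large dimension. However, the fact that $\pi$ and $\gamma$ are comparable lets us find a better representation.

**Lemma 3.3.** *If $\gamma\le1/8$, then $G$ has a non-trivial irreducible representation $\sigma$, of dimension $D\ge1/(4\gamma)$, such that the support of $\sigma(x)$ has dimension $r\le2^{14}$.*

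**Proof.** Let $G$ act by conjugation, through $\rho$, on the matrices of trace zero, with the norm $\|\cdot\|_2$. There is no non-zero invariant vector. The vectors $u_y=a_y-\gamma I$ are permuted transitively by $G$, and $\|u_y\|_2^2\le\tau(a_y^2)\le4\gamma$. If $y$ and $z$ do not commute, then $\langle u_y,u_z\rangle\ge\gamma/4-\gamma^2\ge\gamma/8$.

The operator $Mv=\mathbb E_y\langle v,u_y\rangle u_y$ is positive semidefinite and commutes with $G$. We have $\operatorname{tr}M\le4\gamma$ and
$$\operatorname{tr}M^2=\mathbb E_{y,z}|\langle u_y,u_z\rangle|^2\ge\pi\gamma^2/64\ge\gamma^3/256 .$$
So its largest eigenvalue $\lambda$ is at least $\gamma^2/1024$. Let $\sigma$ be an irreducible subrepresentation of the corresponding eigenspace. Its dimension satisfies $D\le4\gamma/\lambda\le4096/\gamma$.

Let $w_y$ be the projection of $u_y$ to the space of $\sigma$. For any orthogonal projection $\Pi$ on that space, $\mathbb E_y\|\Pi w_y\|^2=\lambda\operatorname{tr}\Pi$. In particular $\|w_y\|^2=\lambda D$ for every $y$. Now let $\Pi$ be the projection to the support of $\sigma(x)$. If $y$ commutes with $x$, then $\sigma(x)$ fixes $w_y$, so $\Pi w_y=0$. Hence $\lambda r\le\pi\lambda D$, and we obtain $1\le r\le4\gamma D\le2^{14}$. $\square$

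Groups generated by elements of this kind have been studied using the classification, for example by Kollár and Larsen [11]. We shall use only the geometry of the supports. Let $\Pi_y$ be the orthogonal projection to the support of $\sigma(y)$.

**Lemma 3.4.** *There is an absolute constant $\theta>0$ such that, for all $y,z\in\Omega$, either $\Pi_y\Pi_z=0$ or $\operatorname{tr}\Pi_y\Pi_z\ge\theta$.*

**Proof.** Let $U$ be the sum of the two supports. The group $H=\langle y,z\rangle$ preserves $U$ and acts trivially on $U^\perp$. By the opening argument of Section 1, applied to $\sigma(G)$, its elements are $1/2$-separated as operators on $U$. Hence $|H|\le25^{4r^2}$.

Since $I-\Pi_y$ is the average of the powers of $\sigma(y)$, the number $\operatorname{tr}\Pi_y\Pi_z$ is determined by the isomorphism type of $(H,y,z)$ and the character of $H$ on $U$. Both $|H|$ and $\dim U$ are bounded absolutely, so this number belongs to a fixed finite set. It is non-negative, and it vanishes only when $\Pi_y\Pi_z=0$. $\square$

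Put $N(z)=\{y\in\Omega:\Pi_y\Pi_z\ne0\}$. These sets all have the same size, which we call $m$, and $z$ commutes with every element of $\Omega\setminus N(z)$. Since $\mathbb E_y\Pi_y=(r/D)I$, Lemma 3.4 gives
$$m/|\Omega|\le r^2/(\theta D).\tag{1}$$

In $A_N$, a point can be recovered from the set of 3-cycles that move it, and every $N(z)$ contains either nearly all or nearly none of that set. We now find a set with this property in $\Omega$. The method is the one used by Malliaris and Shelah [13] to find good sets in stable graphs.

**Lemma 3.5.** *There are a number $c\le1$, bounded below by a positive absolute constant, and a set $S\subset N(x)$ with $|S|\ge cm$, such that for every $z\in\Omega$ one of $S\cap N(z)$ and $S\setminus N(z)$ has size at most $c^2m/100$.*

**Proof.** Use the inner product $\operatorname{tr}AB^*$ on matrices. For a non-empty $S\subset\Omega$, let $V(S)$ be the largest possible variance of $\Pi_y$ when $y$ is drawn from a probability distribution on $S$. Then $0\le V(S)\le r$.

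Suppose that $S_1=S\cap N(z)$ and $S_0=S\setminus N(z)$ are both non-empty. Choose optimal distributions on them, with means $b_1$ and $b_0$. Then $\operatorname{tr}b_1\Pi_z\ge\theta$ and $\operatorname{tr}b_0\Pi_z=0$, so $\|b_1-b_0\|^2\ge\theta^2/r$. Mixing the two distributions equally shows that
$$V(S)\ge\tfrac12\bigl(V(S_0)+V(S_1)\bigr)+\theta^2/(4r).$$
Thus passing to one of the two parts decreases $V$ by at least $\theta^2/(4r)$.

Start with $S=N(x)$ and $c=1$. If some $z$ splits $S$ into two parts of size greater than $c^2m/100$, replace $S$ by the part with the smaller value of $V$, and replace $c$ by $c^2/100$. This can happen at most $4r^2/\theta^2$ times. $\square$

**Proof of Theorem 3.1.** Suppose that $\gamma$ is small enough for Lemma 3.3 to apply and for the right-hand side of (1) to be less than $1/2$. Take $S$ and $c$ from Lemma 3.5, and put $\epsilon=c^2/100$. For each conjugate $S'$ of $S$, define
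$$T(S')=\{z\in\Omega:|S'\setminus N(z)|\le\epsilon m\}.$$
If $z\notin T(S')$, then $|S'\cap N(z)|\le\epsilon m$. Also $T(gS'g^{-1})=gT(S')g^{-1}$, so $G$ acts transitively on the collection $X$ of all the sets $T(S')$.

We have $x\in T(S)$. On the other hand, the mean of $|S\cap N(z)|$ over $z$ is $|S|m/|\Omega|<|S|/2$, so $T(S)\ne\Omega$. Therefore $T(S)$ is not invariant under conjugation, and $|X|>1$.

Next, observe that
$$T(S')\ne T(S'')\quad\Longrightarrow\quad|S'\cap S''|\le2\epsilon m.\tag{2}$$
Indeed, if $z\in T(S')\setminus T(S'')$, then $S'\cap S''$ is covered by $S'\setminus N(z)$ and $S''\cap N(z)$.

If $x\notin T(S')$, then $x$ commutes with at least $(c-\epsilon)m>2\epsilon m$ elements of $S'$. Applying (2) to $S'$ and $xS'x^{-1}$, we see that $x$ fixes $T(S')$. So every member of $X$ that is moved by $x$ contains $x$.

Suppose that there are $s=\lceil2/c\rceil$ distinct members $T(S_1),\dots,T(S_s)$ containing $x$. The sets $S_i\cap N(x)$ have size at least $0.99cm$, and by (2) their pairwise intersections have size at most $2\epsilon m$. Since $2\le sc\le3$, their union has size at least
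$$(0.99sc-s^2\epsilon)m\ge(1.98-0.09)m>|N(x)|,$$
which is impossible. Thus $x$ moves at most $3/c$ members of $X$.

Pass to a maximal system of blocks, so as to obtain a primitive action of some degree $N>1$. It is faithful because $G$ is simple, and $x$ still moves at most $3/c$ points. Also $N!\ge|G|\ge D^2\ge1/(16\gamma^2)$. If $\gamma$ is sufficiently small, Jordan's theorem shows that $G$ contains $A_N$, and hence equals it. $\square$

Here is the conclusion in terms of character ratios. We include projective representations, which will be needed later.

**Corollary 3.6.** *Let $G$ be a finite irreducible subgroup of $U(k)$ and let $Z$ be its subgroup of scalars. If $G/Z$ is simple and not alternating, then $|\operatorname{tr}g|\le(1-\gamma_0/6)k$ for every $g\in G\setminus Z$.*

**Proof.** Conjugation on the matrices of trace zero is a representation of $G/Z$ with character $|\operatorname{tr}g|^2-1$ and with no trivial constituent. By Theorem 3.1, $|\operatorname{tr}g|^2-1\le(1-\gamma_0/2)(k^2-1)$. Since $k\ge2$, this gives $|\operatorname{tr}g|^2\le(1-3\gamma_0/8)k^2$. $\square$

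## §4. Sylow subgroups.

By a *centralizer* we mean the centralizer in $G$ of a subset of $G$. Let $K(G)$ be the largest $K$ for which there is a strictly decreasing chain of centralizers $G=C_0>C_1>\dots>C_K$.

**Lemma 4.1.** *If a simple group $G$ has a non-trivial representation $\rho$ of dimension $k$, then $K(G)\le64\gamma(G)^{-2}\log k$.*

**Proof.** We may assume that $\rho$ is irreducible. Write $\gamma=\gamma(G)$. Given a chain as above, choose $c_i\in C_{i-1}\setminus C_i$. Since $C_i$ is a centralizer, there is an element $y_i$ that commutes with all of $C_i$ but not with $c_i$. Then $c_i$ commutes with $y_1,\dots,y_{i-1}$.

Unitary matrices are unit vectors for $\|\cdot\|_2$. Let $M_i$ be the average, over $e\in\{0,1\}^i$, of the rank-one projections to the vectors $\rho(y_i^{e_i}\cdots y_1^{e_1})$. This is a density operator on a space of dimension $k^2$. We have $M_i=(M_{i-1}+M')/2$, where $M'$ is the image of $M_{i-1}$ under the isometry given by left multiplication by $\rho(y_i)$.

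Let $\Pi$ be the orthogonal projection to the matrices that commute with $\rho(c_i)$. Then $\operatorname{tr}M_{i-1}\Pi=1$. If $h$ commutes with $c_i$, then $y_ih$ does not, so $A=\rho(y_ih)$ satisfies
$$\sqrt\gamma\le\|A-\rho(c_i)A\rho(c_i)^{-1}\|_2\le2\|A-\Pi A\|_2 .$$
It follows that $\operatorname{tr}M'\Pi\le1-\gamma/4$. By Lemma 2.2, $\operatorname{Ent}(M_i)\ge\operatorname{Ent}(M_{i-1})+\gamma^2/32$. The entropy never exceeds $2\log k$, which gives the result. $\square$

Let $P$ be a Sylow $p$-subgroup of $G$. Say that $g\in G$ is *$m$-near* if $[P:P\cap gPg^{-1}]\le m$. The next lemma says that these elements detect invariant vectors in dimensions up to $m$. It rests on the relative trace familiar from Green's work [10], and it is in the spirit of the argument of [5].

**Lemma 4.2.** *Let $H$ be a subgroup of $G$ containing every $m$-near element. Then, in any complex representation of $G$ of dimension at most $m$, every vector fixed by $H$ is fixed by $G$.*

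**Proof.** Note that $P\subset H$. Let $\Lambda$ be a lattice at $p$, and write $\Lambda^H$ and $\Lambda^G$ for the submodules of fixed vectors. Define $\Theta:\Lambda^H\to\Lambda^G$ by
$$\Theta v=\sum_{gH\in G/H}gv .$$
We group the terms according to the orbits of $P$ on $G/H$. The coset $H$ contributes $v$.

Let $g\notin H$. The stabilizer of $gH$ in $P$ is $Q=P\cap gHg^{-1}$. By Sylow's theorem in $H$, there is an $h\in H$ with $g^{-1}Qg\subset hPh^{-1}$, so $Q\subset P\cap(gh)P(gh)^{-1}$. Since $gh\notin H$, it is not $m$-near, and hence $[P:Q]>m$. Lemma 2.3, applied to the image of $gv$ in $\Lambda/\varpi\Lambda$, shows that the contribution of this orbit lies in $\varpi\Lambda$.

Thus $\Theta v\equiv v\pmod{\varpi\Lambda}$ for every $v\in\Lambda^H$. A non-zero vector in the kernel of $\Theta$ could be rescaled to lie in $\Lambda^H\setminus\varpi\Lambda$, so $\Theta$ is injective. The spaces of vectors fixed by $H$ and by $G$ therefore have the same dimension. $\square$

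If $P$ is very large, we can contradict this by finding a subgroup that is normalized by all the near elements.

**Lemma 4.3.** *Let $G$ be a simple group with a non-trivial representation $\rho$ of dimension $k$, and let $K=K(G)$. Then every Sylow subgroup $P$ of $G$ has order at most $k^{4K^2}$.*

**Proof.** Assume that $P\ne1$ and put $m=k^4$. For $j\ge0$ define
$$Y_j=\{y\in G:[P:C_P(y)]\le m^j\},\qquad B_j=C_G(Y_j).$$
The set $Y_0$ contains the centre of $P$, so $G>B_0\ge B_1\ge\cdots$. Hence $B_j=B_{j+1}$ for some $j<K$. Fix such a $j$ and write $B=B_j$.

Let $g$ be $m$-near and let $y\in Y_j$. Then $gyg^{-1}$ is centralized by a subgroup of index at most $m^j$ in $gPg^{-1}$. The intersection of that subgroup with $P$ has index at most $m^j$ in $P\cap gPg^{-1}$, and so at most $m^{j+1}$ in $P$. Thus $gY_jg^{-1}\subset Y_{j+1}$. Taking centralizers gives $gBg^{-1}\supset B_{j+1}=B$. Therefore the normalizer $H$ of $B$ contains every $m$-near element.

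Let $\mathcal A$ be the linear span of $\rho(B)$. Under the conjugation action of $G$ on $k\times k$ matrices, $\mathcal A$ is invariant under $H$. The orthogonal projection to $\mathcal A$ is therefore an $H$-fixed vector in a representation of $G$ of dimension $k^4$. By Lemma 4.2 it is fixed by $G$, so $\mathcal A$ contains $\rho(gBg^{-1})$ for every $g\in G$.

Take $z\ne1$ in the centre of $P$. Then $\rho(z)$ commutes with $\mathcal A$, so $z$ commutes with every conjugate of $B$. If $B$ were non-trivial, those conjugates would generate $G$ and $z$ would be central. So $B=1$.

Finally, choose elements $y_1,y_2,\dots$ of $Y_j$, each making the common centralizer strictly smaller, until that centralizer is $B=1$. This takes $s\le K$ steps. Hence
$$|P|\le\prod_{i=1}^s[P:C_P(y_i)]\le m^{js}\le k^{4K^2}.\qquad\square$$

Theorem 3.1 and Lemmas 4.1 and 4.3 together give our main result.

**Theorem 4.4.** *Let $G$ be a simple group that is not alternating, with a non-trivial representation of dimension $k$. Then every Sylow subgroup of $G$ has order at most $\exp(C(\log k)^3)$.*

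To treat several primes at once we need one more lemma. It uses the Baer–Suzuki theorem [8, Theorem 3.8.2]: if $g$ and each one of its conjugates generate a $p$-group, then $g$ lies in a normal $p$-subgroup.

**Lemma 4.5.** *Under the hypotheses of Theorem 4.4, the order of an element of $G$ has at most $C\log k$ distinct prime divisors.*

**Proof.** We may assume that the representation $\rho$ is irreducible. Let $g_1,\dots,g_s$ be commuting elements of distinct prime orders. Choose a vector uniformly from a common eigenbasis, and let $\xi_i$ be the eigenvalue of $\rho(g_i)$ on it. Let $\epsilon_i$ be the least possible probability of error in guessing $\xi_i$ from $\xi_1,\dots,\xi_{i-1}$.

A distribution whose largest probability is $t$ has Shannon entropy at least $-\log t\ge1-t$. So the conditional entropy of $\xi_i$ given its predecessors is at least $\epsilon_i$, and the chain rule gives $\sum_i\epsilon_i\le\log k$. It is enough to show that $\epsilon_i\ge\gamma_0/8$.

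Let $p$ be the order of $g_i$ and let $\Lambda$ be a lattice at $p$. The group $\langle g_1,\dots,g_{i-1}\rangle$ has order prime to $p$, so $\Lambda$ is the direct sum of its intersections with the common eigenspaces of that group. On each summand, subtract from $g_i$ its most frequent eigenvalue there. The resulting map has rank $\epsilon_ik$. All $p$th roots of unity are congruent to 1 modulo $\varpi$, so $g_i-I$ has rank at most $\epsilon_ik$ on $\Lambda/\varpi\Lambda$.

By the Baer–Suzuki theorem, $g_i$ and one of its conjugates generate a group containing an element $h\ne1$ of order prime to $p$. The fixed space of $h$ on $\Lambda/\varpi\Lambda$ has codimension at most $2\epsilon_ik$. The same is true in characteristic zero, because averaging over $\langle h\rangle$ is an idempotent defined over $R$. Hence $\gamma_0\le\ell_\rho(h)\le8\epsilon_i$. $\square$

**Corollary 4.6.** *Under the hypotheses of Theorem 4.4, every solvable subgroup of $G$ has order at most $\exp(C(\log k)^4)$.*

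**Proof.** A nilpotent group has an element whose order is divisible by every prime dividing the order of the group. So for nilpotent subgroups the result follows from Theorem 4.4 and Lemma 4.5. A solvable group $X$ with Fitting subgroup $F(X)$ satisfies $|X|\le|F(X)|^{13/4}$, by the theorems of Gaschütz and of Pálfy and Wolf [14, Theorems 1.12 and 3.5]. This gives the general case. $\square$

## §5. The order of the whole group.

It remains to control the number of primes. Throughout this section $G$ is a finite irreducible subgroup of $SU(k)$, with character $\chi$ and subgroup of scalars $Z$, and $S=G/Z$ is simple and not alternating. Put $\gamma_1=\gamma_0/3$.

The order of $Z$ divides $k$, and $S$ has a non-trivial representation of dimension at most $k^2$. So Corollary 3.6, Theorem 4.4 and Lemma 4.5 give the following facts.

(a) If $g\notin Z$, then $\|g-I\|_2^2\ge\gamma_1$.

(b) Every subgroup $X$ of $G$ satisfies $\log|X|\le C\omega(X)(\log k)^3$.

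(c) The order of an element of $G$ has at most $C\log k$ prime divisors.

Our first lemma says that an element with a large trace has a large centralizer.

**Lemma 5.1.** *If $\chi(h)\ne0$, then $\log|S|\le C(k/|\chi(h)|)^2\log|C_G(h)|$.*

**Proof.** Let $\eta=\chi(h)/k$ and $j=\lceil8/(\gamma_1|\eta|^2)\rceil$, and let $\Omega$ be the conjugacy class of $h$. If $a_1,\dots,a_j$ are independent uniform elements of $\Omega$, then each has mean $\eta I$, so
$$\mathbb E\,\Bigl\|(j\eta)^{-1}\sum_ia_i-I\Bigr\|_2^2\le\frac1{j|\eta|^2}\le\frac{\gamma_1}8 .$$
Let $\mathcal B\subset\Omega^j$ be the set of tuples for which this norm is less than $\sqrt{\gamma_1}/2$. By Markov's inequality, $|\mathcal B|\ge|\Omega|^j/2$.

For a tuple in the left translate $g\mathcal B$, the same normalized sum lies at distance less than $\sqrt{\gamma_1}/2$ from $g$. By (a), translates by elements of different cosets of $Z$ are disjoint. Hence $|S||\Omega|^j/2\le|G|^j$, that is, $|S|\le2|C_G(h)|^j$. $\square$

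Call a prime divisor $p$ of $|G|$ *ordinary* if $p\nmid k$ and $\chi$ is fixed by every automorphism of the $|G|$th cyclotomic field that fixes the roots of unity of order prime to $p$.

The definition is used as follows. Let $y$ have ordinary prime order $p$, and let $h$ commute with $y$ and have order prime to $p$. Then $y\notin Z$. Moreover, on each eigenspace of $h$, the $p-1$ non-trivial $p$th roots of unity occur as eigenvalues of $y$ with equal multiplicity. This follows by applying those automorphisms to the restriction of $\chi$ to $\langle h,y\rangle$.

**Lemma 5.2.** *At most $C\log k$ prime divisors of $|G|$ are not ordinary.*

**Proof.** At most $\log_2k$ primes divide $k$. If $p$ is any other prime that is not ordinary, then $\chi$ has a Galois conjugate $\chi'\ne\chi$ that agrees with it on elements of order prime to $p$.

Let $t_p$ be the sum of $|\chi(g)|^2/|G|$ over the elements of order divisible by $p$. Both characters have norm 1, so the corresponding sum for $\chi'$ is also $t_p$. Their orthogonality and the Cauchy–Schwarz inequality give $1-t_p\le t_p$, so $t_p\ge1/2$. But (c) implies that $\sum_pt_p\le C\log k$. $\square$

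We now use a congruence that goes back to Blichfeldt: an element of ordinary prime order $p$ has trace congruent to $k$ modulo $p$. If there are many primes, then some of these traces must be large, and Lemma 5.1 applies.

**Theorem 5.3.** *With the hypotheses of this section, $\log|S|\le Ck^{3/4}(\log k)^4$.*

**Proof.** The argument of Section 1 gives $|S|\le25^{k^4}$, so we may assume that $k$ is large. Put $W=k^{3/4}$. Call a product $h=g_1\cdots g_s$ *good* if the $g_i$ have pairwise orthogonal supports, their orders are distinct ordinary primes $p_i\ge W+1$, and $|\chi(h)|\ge W$. The empty product is good. Choose a good product $h$ with $s$ as large as possible.

Let $u_i$ be the multiplicity of each non-trivial eigenvalue of $g_i$, and let $f$ be the dimension of the fixed space of $h$. Since $\sum_i(p_i-1)u_i\le k$, we have $\sum_iu_i\le k/W$. Thus every eigenspace of $h$ other than the fixed space has dimension at most $k/W$, and
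$$\chi(h)=f-\sum_iu_i\ge f-k/W.\tag{3}$$

Let $X=C_G(h)$. By (c) and Lemma 5.2, all but $C\log k$ of the primes dividing $|X|$ are ordinary and do not divide the order of $h$. For each such $p$, choose $y_p\in X$ of order $p$.

Say that $p$ is of the *first kind* if $y_p$ acts non-trivially on an eigenspace of $h$ other than the fixed space. In that case $y_p$ has at least $p-1$ distinct eigenvalues there, so $p-1\le k/W$. Hence there are at most $k^{1/4}$ primes of the first kind. Otherwise the support of $y_p$ lies in the fixed space of $h$, and we say that $p$ is of the *second kind*.

Suppose first that there are no primes of the second kind. Then $\omega(X)\le Ck^{1/4}$. By Lemma 5.1 and (b),
$$\log|S|\le C(k/W)^2k^{1/4}(\log k)^3=Ck^{3/4}(\log k)^3 .$$

Now suppose that there is a prime of the second kind. Then (a) gives $f\ge\gamma_1k/4$, and (3) gives $\chi(h)\ge\gamma_1k/8$. By Lemma 5.1 and (b), we have $\log|S|\le C\omega(X)(\log k)^3$. It is therefore enough to show that there are at most $CW\log k$ primes of the second kind.

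For such a prime $p$, the product $hy_p$ is not good, by the maximality of $s$. So either $p<W+1$ or $|\chi(hy_p)|<W$. Let $u$ be the multiplicity of each non-trivial eigenvalue of $y_p$. Since the supports of $h$ and $y_p$ are orthogonal,
$$\chi(h)-\chi(hy_p)=k-\chi(y_p)=pu,$$
and this is a positive integer not exceeding $2k$. If $|\chi(hy_p)|<W$, it has at most $2W+1$ possible values, each with at most $\log_2(2k)$ prime divisors. This gives the required bound. $\square$

## §6. Product-free sets.

To return to Gowers's question we need to pass from a general group to a simple quotient. The following is a weak form of a theorem of Feit and Tits [6], and we include a proof.

**Lemma 6.1.** *Let $G$ be a perfect group with a non-trivial representation of dimension $k$. Then either $G$ has a proper subgroup of index at most $k^2$, or it has a simple quotient that is the image in $\mathrm{PGL}_j(\mathbb C)$ of a finite irreducible subgroup of $SU(j)$, for some $j\le k$.*

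**Proof.** The image of $G$ in $\mathrm{PGL}_k(\mathbb C)$ is non-trivial and perfect, so it has a simple quotient $S$. Among all finite groups $H\subset\mathrm{PGL}_j(\mathbb C)$ with a quotient $H/N\cong S$, choose one with $j$ least, and then with $|H|$ least.

No proper subgroup of $H$ maps onto $S$. So $N$ lies in the Frattini subgroup of $H$ and is nilpotent. Also every proper normal subgroup of $H$ lies in $N$. Hence $H$ is perfect, and every non-trivial quotient of $H$ maps onto $S$.

The preimage $\tilde H$ of $H$ in $\mathrm{SL}_j(\mathbb C)$ is finite, so we may assume that it lies in $SU(j)$. It is not Abelian, so it does not act by scalars on all its irreducible summands. A summand on which it does not gives a non-trivial quotient of $H$, and the minimality of $j$ shows that $\tilde H$ is irreducible. If $N=1$, we are done.

Otherwise the centre $A$ of $N$ is non-trivial. Consider the faithful action of $H$ by conjugation on $j\times j$ matrices. At most $j^2$ characters of $A$ occur in it, and they are permuted by $H/N=S$. If one of them is moved, then $S$, and hence $G$, has a proper subgroup of index at most $k^2$.

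If none is moved, then $A$ is central in $H$. Taking commutators with a lift $\tilde a$ of an element $a\in A$ then defines a homomorphism from $H$ to the scalars, which is trivial because $H$ is perfect. By Schur's lemma $\tilde a$ is a scalar. So $A=1$, a contradiction. $\square$

**Theorem 6.2.** *Let $G$ be a finite group with a non-trivial representation of dimension at most $k$, where $k\ge2$, and put*
$$L=C\min\{\omega(G)(\log k)^3,\ k^{3/4}(\log k)^4\}.$$
*Then $G$ has either a non-trivial Abelian quotient or a proper subgroup of index at most $e^L$. In both cases it has a product-free subset of size at least $e^{-L}|G|$.*

**Proof.** If $G$ is not perfect, then it maps onto $\mathbb Z/p\mathbb Z$ for some prime $p$. The preimage of the residues in $(p/3,2p/3]$ is product-free and has density at least $1/4$.

Suppose that $G$ is perfect. A non-trivial coset of a subgroup is product-free, so it is enough to find the subgroup. By Lemma 6.1 we may assume that $G$ has a simple quotient $S$ as described there. In particular, $S$ has a faithful representation of dimension at most $k^2$.

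If $S=A_m$, then $S$ contains $(\mathbb Z/3\mathbb Z)^{\lfloor m/3\rfloor}$, and diagonalizing this subgroup shows that $\lfloor m/3\rfloor\le k^2$. The preimage of a point stabilizer then has index at most $3k^2+2$. If $S$ is not alternating, Theorems 4.4 and 5.3 give $|S|\le e^L$, and we take the kernel of the map from $G$ to $S$. $\square$

## §7. Open questions.

Gowers's question remains open. By Theorem 4.4, the only obstacle to a quasipolynomial answer is a hypothetical simple group whose order has very many prime divisors.

**Question 7.1.** *Can one prove without the classification that a non-alternating simple group with a non-trivial representation of dimension $k$ satisfies $\omega(G)\le(\log k)^C$?*

By Corollary 4.6, it would be enough to answer the next question, in which representations do not appear. With the classification, Pyber [17] proved that every group of order $n$ has an Abelian subgroup of order at least $\exp(c\sqrt{\log n})$.

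**Question 7.2.** *Can one prove without the classification that, for some $\alpha>0$, every sufficiently large simple group of order $n$ has a solvable subgroup of order at least $\exp((\log n)^\alpha)$?*

Our constants are very poor, because of Lemmas 3.4 and 3.5, and it would be interesting to have an elementary proof of Theorem 3.1 with a reasonable value of $\gamma_0$. There is also a loss in Lemma 4.3, where the length of a chain of centralizers is used twice.

**Question 7.3.** *Is there an elementary proof of Theorem 4.4 with the best possible exponent 2 in place of 3?*

## References.

[1] L. Babai, *On the order of uniprimitive permutation groups*, Ann. of Math. **113** (1981), 553–568.

[2] G. M. Bergman, H. W. Lenstra, *Subgroups close to normal subgroups*, J. Algebra **127** (1989), 80–97. (The idea in Lemma 4.3, of extracting an exactly invariant subgroup from a nearly invariant one, has a precedent here.)

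[3] H. F. Blichfeldt, Finite collineation groups, University of Chicago Press, 1917.

[4] J. D. Dixon, B. Mortimer, Permutation groups, Graduate Texts in Mathematics 163, Springer, 1996.

[5] W. Feit, J. G. Thompson, *On groups which have a faithful representation of degree less than $(p-1)/2$*, Pacific J. Math. **11** (1961), 1257–1262.

[6] W. Feit, J. Tits, *Projective representations of minimum degree of group extensions*, Canad. J. Math. **30** (1978), 1092–1102.

[7] D. Gluck, *Sharper character value estimates for groups of Lie type*, J. Algebra **174** (1995), 229–266.

[8] D. Gorenstein, Finite groups, second edition, Chelsea, 1980.

[9] W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. **17** (2008), 363–387.

[10] J. A. Green, *A transfer theorem for modular representations*, J. Algebra **1** (1964), 73–84.

[11] J. Kollár, M. Larsen, *Quotients of Calabi–Yau varieties*, in Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkhäuser, 2009, 179–211.

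[12] V. Landazuri, G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra **32** (1974), 418–443.

[13] M. Malliaris, S. Shelah, *Regularity lemmas for stable graphs*, Trans. Amer. Math. Soc. **366** (2014), 1551–1585.

[14] O. Manz, T. R. Wolf, Representations of solvable groups, London Math. Soc. Lecture Note Series 185, Cambridge University Press, 1993.

[15] N. Nikolov, L. Pyber, *Product decompositions of quasirandom groups and a Jordan type theorem*, J. Eur. Math. Soc. **13** (2011), 1063–1077.

[16] L. Pyber, *On the orders of doubly transitive permutation groups, elementary estimates*, J. Combin. Theory Ser. A **62** (1993), 361–366.

[17] L. Pyber, *How abelian is a finite group?*, in The mathematics of Paul Erdős I, Springer, 1997, 372–384.

[18] J. Watrous, The theory of quantum information, Cambridge University Press, 2018.
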